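\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm,footskip=1cm,includeheadfoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\vartheta}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\oac}{\overline{\mathrm{ac}}}
\newcommand{\uac}{\underline{\mathrm{ac}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Almost periods and amorphic complexity]
{Constant length substitutions, almost periods and amorphic complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short combinatorial proof of the theorems of Fuhrmann and Gr\"oger
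on the amorphic complexity of infinite subshifts generated by primitive constant
length substitutions: the closed formula over two symbols and, over any alphabet,
finiteness and the lower bound one in the case of discrete spectrum.
The main step is a count of residue classes which shows that a fixed point of the
substitution cannot be too close to its own shifts.
The same count yields the exact value over any alphabet, first determined by
Gr\"oger and Krawczyk.
From the theory of substitutions we use only minimality, unique ergodicity and
the existence of a periodic point.
\end{abstract}

\maketitle

\section{Introduction}

Amorphic complexity was introduced by Fuhrmann, Gr\"oger and J\"ager \cite{FGJ}
as a conjugacy invariant for systems of zero entropy.
It measures how many orbits can be told apart if they are required to differ
during a given small fraction of the time.
Fuhrmann and Gr\"oger \cite{FG} estimated it for constant length substitutions
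by realizing the subshift, up to differences of density zero, as the attractor
of an iterated function system.
Their argument draws on the spectral characterization of mean equicontinuity,
Host's theorem on the continuity of eigenfunctions \cite{Host}, Dekking's results
on cyclic partitions, pure bases and coincidences \cite{Dekking}, a reduction to
one-to-one substitutions, and a dimension bound for attractors in complete metric
spaces.

Later, Baake, G\"ahler and Gohlke \cite{BGG} treated inflation tilings by means
of graph-directed systems and obtained sharper bounds.
Recently, Gr\"oger and Krawczyk \cite{GK} found the exact value for every
primitive constant length substitution.
They keep the geometric framework of \cite{FG} and add an analysis, through
dynamically defined pseudometrics, of an auxiliary discrepancy substitution
which need not be primitive.

The purpose of this article is to prove the main results of \cite{FG}, together
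with an exact formula, by counting mismatches in a single sequence.
None of the tools just listed is needed, and neither is recognizability.
To formulate the results, we recall the two notions involved.

Let $A$ be a finite alphabet, $\sigma$ the left shift on $A^\Z$ and $d$ a metric
inducing the product topology.
For $\delta>0$ put
\[
	D_\delta(x,y)=\varlimsup_{n\to\infty}\frac1n
	\#\{0\leq i<n : d(\sigma^ix,\sigma^iy)\geq\delta\}.
\]
If $X\subseteq A^\Z$ is a subshift, the \emph{asymptotic separation number}
$\Sep(X,\delta,\nu)$ is the supremum of the cardinalities of subsets of $X$ in which
any two distinct points satisfy $D_\delta(x,y)\geq\nu$.
The \emph{lower} and \emph{upper amorphic complexity} of $(X,\sigma)$ are
\[
	\uac(X)=\sup_{\delta>0}\varliminf_{\nu\to0}\frac{\log\Sep(X,\delta,\nu)}{-\log\nu},
	\qquad
	\oac(X)=\sup_{\delta>0}\varlimsup_{\nu\to0}\frac{\log\Sep(X,\delta,\nu)}{-\log\nu},
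\]
and we write $\ac(X)$ when they agree.

A \emph{substitution of constant length} $q\geq2$ is a map $\sub\colon A\to A^q$,
extended to words and sequences by concatenation.
It is \emph{primitive} if, for some $n$, every letter occurs in every word
$\sub^n(a)$ with $a\in A$.
Its subshift $X_\sub$ consists of the sequences each of whose finite subwords
occurs in some $\sub^n(a)$.
For primitive $\sub$, this subshift carries a unique invariant probability measure
$\mu$, and it has \emph{discrete spectrum} if the eigenfunctions of $\sigma$ span a
dense subspace of $L^2(\mu)$.
Otherwise, it has \emph{partly continuous spectrum}.

The next three statements are Theorems~1.1 and~1.2 and Corollary~1.3 of \cite{FG}.
Throughout, a positive number divided by zero is read as $\infty$.

\begin{thm}\label{thm:binary}
	Let $\sub$ be a primitive substitution of constant length $q$ on $\{0,1\}$
	with $X_\sub$ infinite.
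	If $\sub(0)$ and $\sub(1)$ differ in exactly $\kappa$ positions, then
	$1\leq\kappa\leq q$ and
	\[
		\ac(X_\sub)=\frac{\log q}{\log q-\log\kappa}.
	\]
\end{thm}

\begin{thm}\label{thm:bounds}
	Let $\sub$ be a primitive constant length substitution such that $X_\sub$ is
	infinite and has discrete spectrum.
	Then $1\leq\uac(X_\sub)\leq\oac(X_\sub)<\infty$.
\end{thm}

\begin{cor}\label{cor:trichotomy}
	For a primitive constant length substitution $\sub$, the subshift $X_\sub$
	\begin{enumerate}[(i)]
		\item is finite iff $\ac(X_\sub)=0$;
		\item is infinite with discrete spectrum iff
			$1\leq\uac(X_\sub)\leq\oac(X_\sub)<\infty$;
		\item has partly continuous spectrum iff $\ac(X_\sub)=\infty$.
	\end{enumerate}
\end{cor}

We derive all three from one theorem.
Passing to a power of $\sub$ does not change $X_\sub$, and some power has a fixed
point in $X_\sub$, so the assumption on $u$ below is no restriction.
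We write $d_H(v,w)$ for the number of positions in which two words of equal length
differ.

\begin{thm}\label{thm:main}
	Let $\sub$ be a primitive substitution of constant length $q$ with $X_\sub$
	infinite, and let $u\in X_\sub$ satisfy $\sub(u)=u$.
	Take any $p\geq1$ with $u_p=u_0$ and set
	\begin{equation}\label{eq:Delta}
		\Delta_n=\max\big\{d_H\big(\sub^n(u_k),\sub^n(u_\ell)\big) :
			k,\ell\in\Z,\ k\equiv\ell \bmod p\big\}\qquad(n\geq1).
	\end{equation}
	Then $\lambda=\lim_{n\to\infty}\Delta_n^{1/n}$ exists, lies in $[1,q]$ and
	satisfies
	\[
		\ac(X_\sub)=\frac{\log q}{\log q-\log\lambda}.
	\]
	Moreover, $X_\sub$ has discrete spectrum if and only if $\lambda<q$.
\end{thm}

The formula has the same shape as that of \cite{GK}, so $\lambda$ must equal the
discrepancy rate defined there.
The last assertion is a variant of the criteria of Dekking \cite{Dekking} and
Solomyak \cite{Solomyak}.
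Our contribution is the proof, which rests on two estimates for the density of
mismatches, both established in Section~\ref{sec:estimates}.
First, $X_\sub$ is covered by $pq^n$ sets of diameter at most $\Delta_n/q^n$.
Second, the first $q^n$ shifts of $u$ have mutual distance at least a fixed
multiple of the same number.
The theorems are read off from these estimates in Section~\ref{sec:ac}.

The first estimate is a routine covering argument of the kind used in
\cite[Section~5]{FGJ} and \cite[Section~7.2]{FG}.
The second one, Lemma~\ref{lem:separation}, is what replaces the structure theory.
It may be viewed as a quantitative relative of the fact that aperiodic primitive
substitution sequences do not contain arbitrarily high powers \cite{Mosse,DHS}.
We also note that following pairs of distinct letters under the substitution is the
idea behind the discrepancy constructions of \cite{BGG,GK}, and that amorphic
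complexity was studied along a single orbit by Kasjan and Keller \cite{KK}.


\section{Basic notation and standard facts}\label{sec:notation}

Intervals of indices are intervals of integers, and
$x_{[i,j)}=x_i\cdots x_{j-1}$.
We use the following textbook properties of a primitive substitution $\sub$,
see \cite[Chapter~5]{Queffelec}.
\begin{enumerate}[(a)]
	\item For each $m\geq1$ we have $X_{\sub^m}=X_\sub$, and for some $m\geq1$
		there is $u\in X_\sub$ with $\sub^m(u)=u$.
	\item $X_\sub$ is minimal.
		Thus each $u\in X_\sub$ has a dense orbit, and for each subword $w$ of $u$
		there is $R$ such that all subwords of $u$ of length $R$ contain $w$.
	\item $X_\sub$ is uniquely ergodic.
		Thus every forward orbit visits a clopen set $C$ with frequency $\mu(C)$.
\end{enumerate}

It is convenient to replace the family $D_\delta$ by the \emph{density of mismatches}
\[
	D(x,y)=\varlimsup_{n\to\infty}\frac1n\#\{0\leq i<n : x_i\neq y_i\},
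\]
a pseudometric with $D(\sigma x,\sigma y)=D(x,y)$.
For a subshift $X$, let $S(\nu)$ be defined like $\Sep(X,\delta,\nu)$, with $D$ in
place of $D_\delta$.
The following observation is standard, compare \cite[Lemma~6.2]{FG}.

\begin{lem}\label{lem:reduction}
	The numbers $\uac(X)$ and $\oac(X)$ are the lower and upper limit of
	$\log S(\nu)/(-\log\nu)$ as $\nu\to0$.
\end{lem}
\begin{proof}
	By compactness, there is $\delta_0>0$ such that $x_0\neq y_0$ implies
	$d(x,y)\geq\delta_0$, and for each $\delta>0$ there is $m$ such that sequences
	which agree on $[-m,m]$ have distance less than $\delta$.
	Hence $D\leq D_{\delta_0}$ and $D_\delta\leq(2m+1)D$, which gives
	\[
		S(\nu)\leq\Sep(X,\delta_0,\nu)\qquad\text{and}\qquad
		\Sep(X,\delta,\nu)\leq S\big(\nu/(2m+1)\big).
	\]
	A constant factor in the argument of $S$ affects neither limit.
\end{proof}


\section{Almost periods and separation numbers}\label{sec:estimates}

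In this section, $\sub$ is primitive of constant length $q$, the point
$u\in X=X_\sub$ is fixed by $\sub$, and $p\geq1$ satisfies $u_p=u_0$.
Such a $p$ exists by (b).
With $\Delta_n$ as in \eqref{eq:Delta}, we put
\[
	\eps_n=\Delta_n/q^n\in[0,1].
\]
The fixed point property says that
\begin{equation}\label{eq:blocks}
	u_{[kq^n,(k+1)q^n)}=\sub^n(u_k)\qquad(k\in\Z,\ n\geq1).
\end{equation}

\begin{lem}\label{lem:submult}
	We have $\Delta_{m+n}\leq\Delta_m\Delta_n$ for all $m,n\geq1$.
	In particular, $(\eps_n)$ is non-increasing.
	If $X$ is infinite, then $\Delta_n\geq1$ for all $n$.
\end{lem}
\begin{proof}
	Let $k\equiv\ell\bmod p$.
	By \eqref{eq:blocks},
	\[
		d_H\big(\sub^{m+n}(u_k),\sub^{m+n}(u_\ell)\big)
		=\sum_{j=0}^{q^m-1}d_H\big(\sub^n(u_{kq^m+j}),\sub^n(u_{\ell q^m+j})\big).
	\]
	The letters $u_{kq^m+j}$ and $u_{\ell q^m+j}$ differ for at most $\Delta_m$
	values of $j$.
	Their indices are congruent modulo $p$, so each summand is at most $\Delta_n$.
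	This proves the inequality, and $\eps_{n+1}\leq\eps_1\eps_n\leq\eps_n$ follows.
	Finally, if $\Delta_n=0$, then $u$ has period $pq^n$ by \eqref{eq:blocks},
	and $X$ is finite.
\end{proof}

The next lemma shows, in particular, that all multiples of $pq^n$ are almost periods
of $u$ with error at most $\eps_n$.

\begin{lem}\label{lem:cover}
	Let $Y_n$ be the closure of $\{\sigma^{mpq^n}u : m\in\Z\}$.
	Then $D(x,y)\leq\eps_n$ for all $x,y\in Y_n$.
	Consequently,
	\begin{equation}\label{eq:upper}
		S(\nu)\leq pq^n\qquad\text{whenever }\nu>\eps_n.
	\end{equation}
\end{lem}
\begin{proof}
	By \eqref{eq:blocks}, the restriction of a point of $Y_n$ to $[kq^n,(k+1)q^n)$
	is a word $\sub^n(u_\ell)$ with $\ell\equiv k\bmod p$.
	Two points of $Y_n$ therefore differ in at most $\Delta_n$ positions of each
	such interval, which is the first claim.
	The closed sets $\sigma^j(Y_n)$ with $0\leq j<pq^n$ cover the orbit of $u$ and
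	hence all of $X$.
	Each of them has $D$-diameter at most $\eps_n$, and \eqref{eq:upper} follows.
\end{proof}

We come to the main step: up to a constant factor, no positive integer below $q^n$
is a better almost period.
The idea is as follows.
The sequences $u$ and $\sigma^{pq^n}u$ agree on $[0,q^n)$.
If $t<q^n$ were a period of $u$, this agreement would spread along all residue
classes modulo $t$.
If $t$ is only an almost period, it still spreads along most of them, within a
window of length comparable to $q^n$.

\begin{lem}\label{lem:separation}
	There is $c>0$ such that $D(u,\sigma^tu)\geq c\,\eps_n$ for all $n\geq1$ and
	$0<t<q^n$.
	Consequently,
	\begin{equation}\label{eq:lower}
		S(\nu)\geq q^n\qquad\text{whenever }0<\nu\leq c\,\eps_n.
	\end{equation}
\end{lem}
\begin{proof}
	There are finitely many pairs of letters, and by (b) every subword of $u$ also
	occurs to the right of the origin.
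	We can therefore fix $L>p$ such that each pair $(u_k,u_\ell)$ with
	$k\equiv\ell\bmod p$ is already realized by congruent indices in $[0,L)$.
	Next, fix $R$ such that all subwords of $u$ of length $R$ contain $u_{[0,L)}$.
	We prove the claim with $c=1/(2qLR)$.

	As $(\eps_n)$ is non-increasing, we may assume $q^{n-1}\leq t<q^n$.
	Write $N=q^n$ and $I=[0,LN)$.
	Split $I$ into its residue classes modulo $t$; each has at most $qL$ elements,
	since $LN\leq qLt$.
	Call a class \emph{bad} if $u$ is not constant on it, and let $b$ be the number
	of bad classes.
	We show that
	\begin{equation}\label{eq:two}
		D(u,\sigma^tu)\geq\frac{b}{RN}\qquad\text{and}\qquad\Delta_n\leq2qLb.
	\end{equation}

	Every bad class contains two consecutive elements $i,i+t$ with $u_i\neq u_{i+t}$.
	By \eqref{eq:blocks} and the choice of $R$, each of the words
	$u_{[jRN,(j+1)RN)}$ contains a copy of $\sub^n(u_{[0,L)})=u_I$.
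	So $u$ and $\sigma^tu$ differ at least $b$ times in each interval
	$[jRN,(j+1)RN)$, which gives the first inequality.

	For the second one, consider
	\[
		E=\{0\leq i<(L-p)N : u_i\neq u_{i+pN}\}.
	\]
	Choose $0\leq k\leq\ell<L$ with $k\equiv\ell\bmod p$ attaining the maximum in
	\eqref{eq:Delta}.
	If $\sub^n(u_k)$ and $\sub^n(u_\ell)$ differ in position $j\in[0,N)$, then the
	letters $u_{kN+j},u_{(k+p)N+j},\ldots,u_{\ell N+j}$ are not all equal, so $E$ has
	an element congruent to $j$ modulo $N$.
	Hence $\Delta_n\leq\#E$.

	Now let $0\leq i<(L-p)N$ and suppose that neither $i$ nor $i+pN$ lies in a bad
	class.
	With $r\in[0,t)$ the remainder of $i$ modulo $t$, we obtain
	\[
		u_i=u_r=u_{r+pN}=u_{i+pN},
	\]
	where the middle equality holds because $r<N$ and $\sub^n(u_0)=\sub^n(u_p)$.
	Thus, for every $i\in E$, one of $i$ and $i+pN$ lies in a bad class.
	The bad classes have at most $qLb$ elements in total, so $\#E\leq2qLb$.

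	This proves \eqref{eq:two} and hence $D(u,\sigma^tu)\geq c\,\eps_n$.
	Since $D$ is shift invariant, the points $\sigma^ju$ with $0\leq j<q^n$ have
	mutual distance at least $c\,\eps_n$, which gives \eqref{eq:lower}.
\end{proof}


\section{Amorphic complexity of substitution subshifts}\label{sec:ac}

\subsection{The closed formula and discrete spectrum}

We keep the notation of the previous section and assume that $X$ is infinite.

\begin{proof}[Proof of Theorem \ref{thm:main}]
	By Lemma~\ref{lem:submult} and Fekete's subadditivity lemma, $\Delta_n^{1/n}$
	converges to $\lambda=\inf_n\Delta_n^{1/n}\in[1,q]$.

	If $\lambda=q$, then $\eps_n=1$ for all $n$.
	So $S(c)=\infty$ by \eqref{eq:lower}, and $\ac(X)=\infty$ by
	Lemma~\ref{lem:reduction}.
	If $\lambda<q$, then $-\log\eps_n=\alpha n+o(n)$, where
	$\alpha=\log q-\log\lambda>0$.
	For small $\nu>0$, choose $m$ and $n$ with $c\,\eps_{m+1}<\nu\leq c\,\eps_m$ and
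	$\eps_{n+1}<\nu\leq\eps_n$.
	Then \eqref{eq:lower} and \eqref{eq:upper} give
	\[
		\frac{m\log q}{-\log(c\,\eps_{m+1})}
		\leq\frac{\log S(\nu)}{-\log\nu}
		\leq\frac{\log p+(n+1)\log q}{-\log\eps_n}.
	\]
	As $\nu\to0$, we have $m,n\to\infty$, so both bounds tend to $(\log q)/\alpha$.
	The formula follows from Lemma~\ref{lem:reduction}.

	We turn to the spectrum.
	Let $Uf=f\circ\sigma$ on $L^2(\mu)$.
	By (c),
	\begin{equation}\label{eq:measure}
		D(u,\sigma^tu)=\mu\{x\in X : x_0\neq x_t\}\qquad(t\in\Z).
	\end{equation}
	Suppose the spectrum is discrete.
	Then $\inf_{t\geq1}\|U^tf-f\|=0$ for each $f\in L^2(\mu)$: this holds for finite
	sums of eigenfunctions by the pigeonhole principle, and it passes to limits
	because $U$ is an isometry.
	Label the letters by distinct integers and take $f(x)=x_0$.
	By \eqref{eq:measure}, $D(u,\sigma^tu)\leq\|U^tf-f\|^2$, and this is smaller than
	$c$ for some $t\geq1$.
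	Lemma~\ref{lem:separation} now yields $\eps_n<1$ for some $n$, that is,
	$\lambda<q$.

	The converse is needed only for Corollary~\ref{cor:trichotomy}.
	Suppose $\lambda<q$ and let $f$ be the indicator function of a cylinder set which
	prescribes $s$ coordinates.
	Put $V=U^{pq^n}$.
	By \eqref{eq:measure} and Lemma~\ref{lem:cover},
	\[
		\|V^mf-f\|^2\leq s\,D(u,\sigma^{mpq^n}u)\leq s\,\eps_n\qquad(m\in\Z).
	\]
	By von Neumann's ergodic theorem, the Ces\`aro averages of $(V^mf)_{m\geq0}$
	converge to a $V$-invariant function $g$, and $\|g-f\|^2\leq s\,\eps_n$.
	Since $U$ has finite order on the space of $V$-invariant functions, $g$ is a
	finite sum of eigenfunctions.
	As $\eps_n\to0$ and the functions $f$ span a dense subspace, the spectrum is
	discrete.
\end{proof}

\subsection{Binary alphabets, finiteness and positivity}

It remains to deduce the statements from \cite{FG}.
In each proof, Theorem~\ref{thm:main} is applied to a power $\sub^m$, of length
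$q^m$, which has a fixed point in $X_\sub$; see (a).

\begin{proof}[Proof of Theorem \ref{thm:binary}]
	For binary words $v,w$ of equal length we have
	$d_H(\sub(v),\sub(w))=\kappa\,d_H(v,w)$.
	Therefore $d_H(\sub^{mn}(0),\sub^{mn}(1))=\kappa^{mn}$.
	The number $\Delta_n$ associated to $\sub^m$ is positive by
	Lemma~\ref{lem:submult}, so it equals $\kappa^{mn}$.
	Hence $\kappa\geq1$ and $\lambda=\kappa^m$, and the factor $m$ cancels in the
	formula of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
	Theorem~\ref{thm:main} gives $1\leq\lambda<q^m$.
	So $\ac(X_\sub)$ exists and lies in $[1,\infty)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trichotomy}]
	A finite subshift has discrete spectrum and bounded separation numbers, so its
	amorphic complexity is zero.
	If $X_\sub$ is infinite with discrete spectrum, Theorem~\ref{thm:bounds} applies.
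	If the spectrum is partly continuous, then $X_\sub$ is infinite, and
	Theorem~\ref{thm:main} gives $\lambda=q^m$ and $\ac(X_\sub)=\infty$.
	The three cases are exhaustive and their conclusions exclude each other, which
	yields the converse implications.
\end{proof}

We close with some comments on computation.
Over any alphabet, let $\kappa_-$ and $\kappa_+$ be the least and the greatest value
of $d_H(\sub(a),\sub(a'))$ for $a\neq a'$.
For infinite $X_\sub$, the proof of Theorem~\ref{thm:binary} shows
$\kappa_-^m\leq\lambda\leq\kappa_+^m$, and hence
\[
	\frac{\log q}{\log q-\log\kappa_-}\leq\ac(X_\sub)
	\leq\frac{\log q}{\log q-\log\kappa_+},
\]
where the left-hand side is read as $0$ if $\kappa_-=0$.
Applied to $\sub$ and its powers, these are the explicit estimates of
\cite[Section~7.2]{FG}.

The exact value is an eigenvalue problem, as in \cite{GK}.
In the setting of Theorem~\ref{thm:main}, let $P$ be the set of pairs
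$(u_k,u_\ell)$ with $k\equiv\ell\bmod p$ and $u_k\neq u_\ell$.
Let $M$ be the $P\times P$ matrix whose entry in row $(a,a')$ and column $(e,e')$ is
the number of positions $j$ with $(\sub(a)_j,\sub(a')_j)=(e,e')$.
By \eqref{eq:blocks}, every pair of distinct letters arising in this way from a pair
in $P$ lies in $P$ again.
So $\Delta_n$ is the largest row sum of $M^n$, and $\lambda$ is the spectral radius
of $M$.

For example, take $0\mapsto010$, $1\mapsto201$, $2\mapsto102$.
This substitution has height two in the sense of \cite{Dekking}, so the method of
\cite{FG} would first pass to its pure base.
The fixed point with $u_{-1}u_0=10$ has the letter $0$ at all even positions and the
letters $1$ and $2$ at the odd ones.
With $p=2$ we get $\Delta_n=d_H(\sub^n(1),\sub^n(2))=2^n$.
Thus $u$ is not periodic, by Lemma~\ref{lem:separation}, and
$\ac(X_\sub)=\log3/(\log3-\log2)$.


\end{document}
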